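\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\et}{et}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Frobenius traces on the Chow motives of certain Hecke characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be one of the factors with cyclotomic complex multiplication of the Jacobian of a curve $y^e=\gamma x^f+\delta$, and let $\lambda$ be its Hecke character. Flapan and Lang constructed a Chow motive over $F=\Q(\gamma,\delta)$ whose Euler factors at the good primes of $A$ are those of $\lambda^a\overline{\lambda}^{n-a}$, provided that $F$ is totally real or $a=n$. We give a short proof of their theorem by computing traces of powers of Frobenius. The only input from the theory of complex multiplication is the identity $L(A/F,s)=L(\lambda,s)$ that appears in the statement, and the proviso on $F$ is not needed.
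\end{abstract}

\maketitle

\section{Introduction}

Algebraic Hecke characters are the most accessible of the automorphic representations that are expected to come from motives, and for them one can hope to write down the motive explicitly, over a small field. The basic examples are the characters attached to CM abelian varieties by Shimura and Taniyama \cite{ST}, and earlier by Weil \cite{Weil} in the case of the Jacobians of the curves
\[
C : y^e=\gamma x^f+\delta .
\]
Flapan and Lang \cite{FL} showed that monomials in one of Weil's characters and its conjugate come from Chow motives over the field of definition of $C$. The purpose of this paper is to give a simpler proof of their theorem.

The setting is as follows. Let $e,f\ge 2$ be coprime, let $\gamma,\delta\in\overline{\Q}^\times$, and suppose that $F=\Q(\gamma,\delta)$ is linearly disjoint from $\Q(\zeta_{ef})$. The cyclic group $\mu=\mu_f\times\mu_e$ acts on $C_{\overline F}$ by scaling $x$ and $y$. The primitive idempotents $\pi_m$ of $\Q[\mu]\cong\prod_{m\mid ef}\Q(\zeta_m)$ give an $F$-isogeny
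\begin{equation}\label{jacobian}
\Jac(C)\sim_F\prod_m A_m ,
\end{equation}
where $m$ runs over the divisors of $ef$ that divide neither $e$ nor $f$. Let $S_m$ be the set of primes of bad reduction of $A_m$. Let $\lambda_m$ be the Hecke character of $F_m=F(\zeta_m)$ attached to $A_m$ by Weil and Shimura--Taniyama, so that $L(A_m/F,s)=L(\lambda_m,s)$. Given $n$ and $a$, put
\[
G=\{(g_1,\dots,g_n)\in\mu^n : g_1\cdots g_a=g_{a+1}\cdots g_n\}.
\]
The motive $M_m$ of Flapan and Lang is the $G$-invariant part of $(\pi_mh^1(C))^{\otimes n}$. We write $L^{(S)}$ for an Euler product with the factors at the primes in or above $S$ left out.

\begin{thm}\label{main}
Let $n\ge1$ and $0\le a\le n$. For every $m$ in \eqref{jacobian}, the Chow motive $M_m$ is defined over $F$, its $\ell$-adic realizations form a compatible system, and
\[
L^{(S_m)}(M_m/F,s)=L^{(S_m)}(\lambda_m^a\overline{\lambda}_m^{\,n-a},s).
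\]
The equality holds separately at each prime of $F$ outside $S_m$.
\end{thm}

This contains \cite[Theorem 1.1]{FL}, which assumes in addition that $a>n/2$, that $a=n$ unless $F$ is totally real, and that $C$ has an $F$-rational point. The last condition always holds.

The idea of the proof is that the matrix of a Frobenius element $\phi$ is never needed. The realization of $M_m$ is a sum of lines permuted by $\phi$. A power of $\phi$ either moves every line, and then has trace zero, or preserves every line, and then its eigenvalues can be read off from the Euler factor of $A_m$. These traces determine the Euler factor of $M_m$.

Several ingredients come from earlier work. Cynk and Hulek \cite[Theorem 3.3]{CH} treated the elliptic curves $y^2=x^3+\delta$ over $\Q$ with $a=n$. Their proof already finds eigenlines by counting fixed points and observes that Frobenius permutes them. The groups $G$ with general $a$ were used by Schreieder \cite{Schreieder} for hyperelliptic curves. The motives $M_m$, and the description of their realizations as sums of lines permuted by Frobenius, are due to Flapan and Lang. Descending motives by means of Galois-invariant elements of a group ring is a standard device for Fermat curves; see Otsubo \cite[\S2]{Otsubo}. We do not assume any result of these four papers.

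The paper is organized as follows. Section \ref{curves} decomposes the cohomology of $C$ and recalls the character $\lambda_m$. Section \ref{motives} constructs $M_m$, proves Theorem \ref{main}, and ends with a comparison with other arguments.

\textbf{Notation:} We fix $\overline F=\overline\Q\subset\C$ and write $G_F=\Gal(\overline F/F)$. The group of $k$-th roots of unity is $\mu_k=\langle\zeta_k\rangle$, and $\kappa\colon G_F\to(\Z/ef\Z)^\times$ is the cyclotomic character. Given a prime $\ell$ and an embedding $\iota\colon\Q_\ell\hookrightarrow\C$, we set $H^*(Z)=H^*_{\et}(Z_{\overline F},\Q_\ell)\otimes_\iota\C$ for a variety or motive $Z$ over $F$. The group $G_F$ acts $\C$-linearly on this space.

\section{Weil's curves}\label{curves}

In this section we split $H^1(C)$ into eigenlines for $\mu$ and record what we need about $\lambda_m$.

\subsection{The curve $C$}
We take $C$ to be the smooth projective model of the smooth affine curve $y^e=\gamma x^f+\delta$. At a pole of $x$ we have $e\ord(y)=f\ord(x)$, so the order of the pole is divisible by $e=\deg x$. Hence $x$ has a single geometric pole $\infty$, which is therefore $F$-rational. The map $x$ is totally ramified at $\infty$ and at the $f$ points with $y=0$, and is unramified elsewhere. By the Riemann--Hurwitz formula, $\dim H^1(C)=(e-1)(f-1)$.

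An element $g=(u,v)$ of $\mu$ acts by $(x,y)\mapsto(ux,vy)$ and fixes $\infty$. The conjugate of this automorphism by $\sigma\in G_F$ is $g^{\kappa(\sigma)}$.

\subsection{The \'etale cohomology and Jacobian of $C$}
For a character $\chi\colon\mu\to\C^\times$, let $H_\chi\subset H^1(C)$ be the subspace on which each $g^*$ acts by $\chi(g)$.

\begin{lem}\label{lines}
\begin{enumerate}
\item The space $H_\chi$ is a line if the order of $\chi$ divides neither $e$ nor $f$, and is zero otherwise.
\item For $\sigma\in G_F$ we have $\sigma(H_{\chi^{\kappa(\sigma)}})=H_\chi$.
\item Under the cup product, $H_\chi$ pairs perfectly with $H_{\overline\chi}$ and is orthogonal to the other eigenspaces.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=(u,v)\ne1$. Besides $\infty$, it fixes the $e$ points with $x=0$ if $v=1$, the $f$ points with $y=0$ if $u=1$, and no point otherwise. The fixed points are simple because $g$ has finite order. By the Lefschetz formula, the trace of $g^*$ on $H^1(C)$ is $1-e$, $1-f$, or $1$, respectively. Thus for every $g$, including $g=1$,
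\[
\tr(g^*\mid H^1(C))=(u+u^2+\dots+u^{f-1})(v+v^2+\dots+v^{e-1}).
\]
The right side is the sum of the characters that are nontrivial on both $\mu_f$ and $\mu_e$, which proves (1). Part (2) follows from $\sigma g^*\sigma^{-1}=(g^{\kappa(\sigma)})^*$. Part (3) holds because the cup product on $H^1(C)$ is perfect and $\mu$-invariant.
\end{proof}

The idempotent $\pi_m\in\Q[\mu]$ projects onto the eigenspaces for the characters of order $m$. It is fixed by every automorphism of $\mu$, and hence by $G_F$. So $A_m=\pi_m\Jac(C)$ is defined over $F$, and Lemma \ref{lines}(1) gives \eqref{jacobian}. From now on we fix $m$ as in \eqref{jacobian} and put
\[
V=H^1(A_m)=\pi_mH^1(C)=\bigoplus_{\ord\chi=m}H_\chi,\qquad d=\dim V=[\Q(\zeta_m):\Q]=[F_m:F].
\]

\subsection{The $L$-function of $A_m$}\label{lfunction}
Let $\p\notin S_m$ be a prime of $F$, let $q$ be its norm, and take $\ell\nmid q$. Then $V$ is unramified at $\p$. Let $\phi\in G_F$ be a geometric Frobenius element at $\p$; it acts on $H^2(C)$ by $q$. Let $r$ be the common residue degree over $\p$ of the primes $\fP\mid\p$ of the Galois extension $F_m/F$.

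The variety $A_m$ has complex multiplication over $F_m$ by the field $\pi_m\Q[\mu]\cong\Q(\zeta_m)$, whose complex embeddings are permuted simply transitively by $\Gal(F_m/F)$. In this situation the theorem of Weil and Shimura--Taniyama (see \cite[Theorem 12]{Shimura}, and also \cite{Milne}) provides the algebraic Hecke character $\lambda=\lambda_m$ of $F_m$ named in Theorem \ref{main}. It satisfies $L(A_m/F,s)=L(\lambda,s)$ factor by factor: for all $\p$, $\ell$ and $\iota$ as above,
\begin{equation}\label{euler}
\det(1-T\phi\mid V)=\prod_{\fP\mid\p}\bigl(1-\lambda(\fP)T^r\bigr).
\end{equation}
As usual, $\lambda(\fP)$ means $0$ if $\lambda$ is ramified at $\fP$. This identity is also the starting point in \cite[Corollary 2.13]{FL}. What follows applies to any Hecke character of $F_m$ that satisfies it.

\begin{lem}\label{top}
The prime $\p$ is unramified in $F_m$. For each $\fP\mid\p$, the character $\lambda$ is unramified at $\fP$ and $|\lambda(\fP)|^2=q^r$.
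\end{lem}

\begin{proof}
We compare leading terms in \eqref{euler}. Let $t$ be the number of primes above $\p$. The left side has degree $d$, and the right side has degree at most $rt\le[F_m:F]=d$. So $rt=d$ and no $\lambda(\fP)$ vanishes, which gives both claims about ramification.

The absolute value of a Hecke character is a power of the idele norm, since the idele classes of norm one form a compact group. Hence $|\lambda(\fP)|$ is the same for all $\fP\mid\p$. The cup product is nondegenerate on $V$ by Lemma \ref{lines}(3), and $\phi$ multiplies it by $q$. Therefore $|\lambda(\fP)|^{2t}=|\det(\phi\mid V)|^2=q^d=q^{rt}$.
\end{proof}

\section{The motive attached to powers of $\lambda$}\label{motives}

Fix $n\ge1$ and $0\le a\le n$, and put $\theta=\lambda^a\overline\lambda^{\,n-a}$. We construct $M_m$ in \S\ref{construction} and compute its $L$-function in \S\ref{computation}.

\subsection{The group action on $C^n$ and the Chow motive}\label{construction}
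Chow motives have rational coefficients, with the conventions of \cite{Scholl}. Taking transposed graphs gives a ring homomorphism $\Q[\mu^n]\to\End(h(C^n_{\overline F}))$. A Galois-invariant cycle is defined over $F$, and base change to $\overline F$ is injective on rational Chow groups. We therefore obtain a ring homomorphism
\[
\Q[\mu^n]^{G_F}\longrightarrow\End(h(C^n)).
\]
Since $G_F$ acts on $\mu^n$ by power maps, it preserves every subgroup. Thus $\varepsilon=|G|^{-1}\sum_{g\in G}g$ and $\pi_m^{\otimes n}$ are idempotents of the commutative ring $\Q[\mu^n]^{G_F}$, and
\[
M_m=(C^n,\ \pi_m^{\otimes n}\varepsilon,\ 0)
\]
is a Chow motive over $F$.

\begin{rem}
This is the motive of \cite[\S3.2]{FL} indexed by the pair of divisors $f/(m,f)$ and $e/(m,e)$. There $\pi_m$ is regarded as an endomorphism of $h^1(C)$ and extended by zero to $h(C)$. That agrees with our $\pi_m$: the projectors $\{\infty\}\times C$ and $C\times\{\infty\}$ are unchanged by composition with any $g\in\mu$, so they are orthogonal to $\pi_m$. Using another base point changes these projectors by homologically trivial cycles, and does not affect the realizations.
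\end{rem}

\subsection{Computing the $L$-function of $M_m$}\label{computation}

\begin{lem}\label{realization}
The realization $W=H^*(M_m)$ is the subrepresentation of $V^{\otimes n}$ given by
\[
W=\bigoplus_{\ord\chi=m}W_\chi,\qquad W_\chi=H_\chi^{\otimes a}\otimes H_{\overline\chi}^{\otimes(n-a)}.
\]
\end{lem}

\begin{proof}
The idempotent $\pi_m$ kills $H^0(C)$ and $H^2(C)$, so $W=(V^{\otimes n})^G$ by the K\"unneth formula. The group $\mu^n$ acts on $H_{\chi_1}\otimes\dots\otimes H_{\chi_n}$ by the character $(\chi_1,\dots,\chi_n)$. Now $G$ is the kernel of the surjection
\[
\mu^n\to\mu,\qquad (g_1,\dots,g_n)\mapsto g_1\cdots g_a\,g_{a+1}^{-1}\cdots g_n^{-1}.
\]
So the characters trivial on $G$ are the pullbacks $(\chi,\dots,\chi,\overline\chi,\dots,\overline\chi)$ of the characters $\chi$ of $\mu$.
\end{proof}

\begin{prop}\label{factor}
In the notation of \S\ref{lfunction}, $W$ is unramified at $\p$, $\theta$ is unramified above $\p$, and
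\[
\det(1-T\phi\mid W)=\prod_{\fP\mid\p}\bigl(1-\theta(\fP)T^r\bigr).
\]
\end{prop}

\begin{proof}
The first two claims follow from $W\subset V^{\otimes n}$ and Lemma \ref{top}. Since $\p$ is unramified in $F(\zeta_m)$, the order of $\kappa(\phi)$ modulo $m$ is $r$. If $r\nmid k$, Lemma \ref{lines}(2) shows that $\phi^k$ permutes the lines $W_\chi$ without preserving any of them. Hence $\tr(\phi^k\mid W)=0$.

By the same lemma, $\phi^r$ acts on each line $H_\chi\subset V$ by a scalar $\alpha_\chi$. According to \eqref{euler}, the eigenvalues of $\phi$ on $V$ are the $r$-th roots of the numbers $\lambda(\fP)$. So the list of the $\alpha_\chi$ consists of the $\lambda(\fP)$, each repeated $r$ times. Lemma \ref{lines}(3) and Lemma \ref{top} now give
\[
\alpha_\chi\alpha_{\overline\chi}=q^r=\alpha_\chi\overline{\alpha_\chi}.
\]
Thus $\alpha_{\overline\chi}=\overline{\alpha_\chi}$, and $\phi^r$ acts on $W_\chi$ by $\alpha_\chi^a\,\overline{\alpha_\chi}^{\,n-a}$. The eigenvalues of $\phi^r$ on $W$ are therefore the $\theta(\fP)$, each repeated $r$ times. We conclude that, in $\C[[T]]$,
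\begin{align*}
-\log\det(1-T\phi\mid W)&=\sum_{k\ge1}\tr(\phi^k\mid W)\frac{T^k}{k}\\
&=\sum_{j\ge1}\sum_{\fP\mid\p}r\,\theta(\fP)^j\,\frac{T^{rj}}{rj}
=-\sum_{\fP\mid\p}\log\bigl(1-\theta(\fP)T^r\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial in Proposition \ref{factor} does not depend on $\ell$ or $\iota$. Its coefficients are rational, since we may compose $\iota$ with any automorphism of $\C$. So the realizations of $M_m$ form a compatible system. Setting $T=q^{-s}$ gives the equality of Euler factors at each $\p\notin S_m$.
\end{proof}

\subsection{Relationship to other arguments in the literature}

\subsubsection{The proof of Flapan and Lang}
The argument of \cite{FL} starts from explicit differential forms and carries them to \'etale cohomology through Hodge theory and the comparison isomorphisms. Here the fixed point count of Lemma \ref{lines} suffices. Their descent of $\varepsilon$ in coordinates \cite[Lemma 3.1]{FL} is replaced by the remark that power maps preserve subgroups. Their main technical result \cite[Proposition 3.2]{FL} classifies the invariant monomials in the whole cohomology ring of $C^n$. Applying $\pi_m^{\otimes n}$ first and viewing $G$ as a kernel leaves only Lemma \ref{realization}.

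For the Euler factors, they describe Frobenius on $V$ and on $W$ by generalized permutation matrices, compute both characteristic polynomials, and match products of matrix entries with values of $\lambda$ \cite[Proposition 2.4, Corollaries 2.6 and 2.13, Proposition 3.4]{FL}. They also need the effect of complex conjugation on those entries \cite[Proposition 2.8]{FL}, which is where $F$ is assumed to be totally real. Lemma \ref{top} and Proposition \ref{factor} replace all of these steps. We obtain $\alpha_{\overline\chi}=\overline{\alpha_\chi}$ from the cup product, so no real place of $F$ is involved.

\subsubsection{Tensor powers of CM motives}
For CM elliptic curves over a field containing the complex multiplication, Deninger \cite[\S1]{Deninger} obtained motives of Hecke characters by applying idempotents to tensor powers of $h^1$; see also \cite[\S2]{Bars}. The $L$-function is then computed from the description of the Galois action by the Hecke character. One could approach Theorem \ref{main} in the same way over $F_m$ and pass to $F$ by induction of representations, in the spirit of Milne's treatment of abelian varieties \cite{Milne}. Given the identity \eqref{euler}, the proof above uses neither that description nor the behavior of $L$-functions under induction. In particular, it never has to decide which eigenline corresponds to which prime $\fP$.

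\begin{thebibliography}{Den90}

\bibitem[Bar07]{Bars}
F.~Bars, \emph{On the Tamagawa number conjecture for Hecke characters}, arXiv:math/0701634.

\bibitem[CH07]{CH}
S.~Cynk and K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[Den90]{Deninger}
C.~Deninger, \emph{Higher regulators and Hecke $L$-series of imaginary quadratic fields II}, Ann. of Math. (2) \textbf{132} (1990), 131--158.

\bibitem[FL17]{FL}
L.~Flapan and J.~Lang, \emph{Chow motives associated to certain algebraic Hecke characters}, arXiv:1708.03145.

\bibitem[Mil72]{Milne}
J.~S. Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190.

\bibitem[Ots09]{Otsubo}
N.~Otsubo, \emph{On the regulator of Fermat motives and generalized hypergeometric functions}, arXiv:0909.3002.

\bibitem[Sch94]{Scholl}
A.~J. Scholl, \emph{Classical motives}, Motives (Seattle, WA, 1991), Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 163--187.

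\bibitem[Sch15]{Schreieder}
S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. \textbf{19} (2015), 295--342.

\bibitem[Shi71]{Shimura}
G.~Shimura, \emph{On the zeta-function of an abelian variety with complex multiplication}, Ann. of Math. (2) \textbf{94} (1971), 504--533.

\bibitem[ST61]{ST}
G.~Shimura and Y.~Taniyama, \emph{Complex multiplication of abelian varieties and its applications to number theory}, Publ. Math. Soc. Japan \textbf{6}, 1961.

\bibitem[Wei52]{Weil}
A.~Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\end{thebibliography}

\end{document}
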